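\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Finitely Many Cusp Forms Generate the Commutant of a Lattice on a Holomorphic Discrete Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a lattice in a linear semisimple Lie group $G$ of Hermitian type without compact factors, and let $(L_\pi,H_\pi)$ be a holomorphic discrete series representation, scalar or vector-valued. We prove that in every sufficiently large weight there are scalar cusp forms $f_1,\dots,f_n$, with $n$ independent of the weight, such that
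\[
\{T_{f_1}^*T_{f_1},\dots,T_{f_n}^*T_{f_n}\}''=L_\pi(\Gamma)' .
\]
In the norm topology these operators generate the equivariant Toeplitz $C^*$-algebra with matrix-valued symbols. A theorem of J.~Yang generated the commutant from cusp forms of all types together with an auxiliary factor $\End(V_\pi)$. For simple $G$ we also show that one weight suffices for all scalar holomorphic discrete series at once.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $G$ be a connected linear semisimple Lie group without compact factors whose symmetric space $\D=G/K$ is a bounded domain. A holomorphic discrete series representation $(L_\pi,H_\pi)$ of $G$ acts on holomorphic functions from $\D$ to an irreducible $K$-module $(\pi,V_\pi)$. For a lattice $\Gamma\subset G$ we study the commutant $A_\pi=L_\pi(\Gamma)'$. Multiplication by a holomorphic cusp form $f$ is a bounded $\Gamma$-intertwiner $T_f$ from $H_\pi$ to another space of holomorphic functions. Hence $T_g^*T_f\in A_\pi$ when $f$ and $g$ have the same type.

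For the modular group this construction is due to V.~Jones \cite{GHJ}, who asked whether these operators generate the commutant. F.~R\u adulescu proved that they do \cite{Rad}; see \cite{Jon,DR} for later developments. J.~Yang extended the result to all Fuchsian lattices, and obtained the following in higher dimension.

\begin{theorem}[J. Yang \cite{Yang}]
If $G$ is defined over $\mathbb Q$ and has no normal $\mathbb Q$-subgroup of dimension $3$, then
\[
\overline{\langle\{\operatorname{span}_{f,g}T_g^*T_f\}\otimes\End(V_\pi)\rangle}^{\,\mathrm{w.o.}}=A_\pi ,
\]
where $f,g$ range over the pairs of holomorphic cusp forms of equal type.
\end{theorem}

Here the tensor product is identified with a space of Toeplitz operators with matrix-valued symbols. The operators $T_g^*T_f$ themselves have scalar symbols, and the size of the algebra generated by scalar symbols is left open in \cite[end of \S4.2]{Yang} when $\dim V_\pi>1$. Moreover, the proof applies the Stone--Weierstrass theorem on the Baily--Borel compactification, and so uses cusp forms of unbounded weight. We remove both the factor $\End(V_\pi)$ and the need for infinitely many forms. Throughout, $\Gamma$ is an arbitrary lattice. It may be reducible, non-arithmetic or non-uniform, and it may have torsion.

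Let $\mathcal T_\pi\subset A_\pi$ be the $C^*$-algebra generated by the Toeplitz operators whose symbols are continuous, $\End(V_\pi)$-valued, $\Gamma$-equivariant and compactly supported modulo $\Gamma$. (For invariant Toeplitz algebras on scalar Bergman spaces, see \cite{Dew}.) Our first result answers Yang's question.

\begin{theorem}[Main Theorem I]\label{main1}
The Toeplitz operators with scalar symbols in $C_c(\Gamma\backslash\D)$ generate $\mathcal T_\pi$ as a $C^*$-algebra and $A_\pi$ as a von Neumann algebra.
\end{theorem}

Products are needed here: if $\dim V_\pi>1$, the linear span of the scalar Toeplitz operators is never weakly dense in $A_\pi$ (Proposition~\ref{span}).

Let $J_\D(g,z)$ be the Jacobian determinant of $g\in G$ at $z\in\D$. We write $S_k(\Gamma)$ for the space of holomorphic cusp forms of weight $k$, which satisfy $f(\gamma z)J_\D(\gamma,z)^k=f(z)$. For $SL(2,\mathbb R)$ this is the classical weight $2k$. To a point $a=g0\in\D$ we attach the Poincar\'e series
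\begin{equation}\label{poincare}
P_{k,a}(z)=\sum_{\gamma\in\Lambda}J_\D(g^{-1}\gamma,z)^k ,
\end{equation}
where $\Lambda$ is the image of $\Gamma$ in the adjoint group. It lies in $S_k(\Gamma)$ for large $k$. Another choice of $g$ multiplies it by a constant of modulus one.

\begin{theorem}[Main Theorem II]\label{main2}
For every $\Gamma$ and $\pi$ there are points $a_1,\dots,a_n\in\D$ and an integer $k_0$ such that, for each $k\ge k_0$, the cusp forms $f_i=P_{k,a_i}$ satisfy
\[
C^*(T_{f_1}^*T_{f_1},\dots,T_{f_n}^*T_{f_n})=\mathcal T_\pi ,\qquad
\{T_{f_1}^*T_{f_1},\dots,T_{f_n}^*T_{f_n}\}''=A_\pi .
\]
\end{theorem}

The weight can be kept fixed along infinite families of representations. Let $\chi=(\det\Ad_{\mathfrak p^+})^{-1}$, so that $H_\chi$ is the Bergman space of $\D$.

\begin{theorem}[Main Theorem III]\label{main3}
Let $G$ be simple. For every $\Gamma$ and $\pi$ there is $k_0$ such that, on $H_{\pi\otimes\chi^m}$,
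\[
\{T_g^*T_f: f,g\in S_k(\Gamma)\}''=A_{\pi\otimes\chi^m}\qquad\text{for all }k\ge k_0\text{ and all }m\ge0 .
\]
In particular, there is a $k_0$ depending only on $\Gamma$ which works for all scalar holomorphic discrete series of $G$.
\end{theorem}

Thus, for a Fuchsian lattice, one finite set of cusp forms generates the commutant on every holomorphic discrete series of $SL(2,\mathbb R)$. We do not obtain explicit values of $n$ and $k_0$, and we do not prove that $k_0$ can be chosen independently of all vector-valued $\pi$. Single generation of separable $\mathrm{II}_1$ factors has recently been announced in \cite{OAI}. That statement does not prescribe the generators, and we do not use it.

Section 2 introduces the operators which sample a function on an orbit of $\Gamma$. In Section 3 we embed $V_\pi$ in a finite-dimensional representation of $G$, as in the Borel--Weil theorem, and apply the averaging method of Powers \cite{Pow} to prove Theorem~\ref{main1}. Section 4 contains an a priori estimate. From it we deduce a finiteness theorem, by a normal families argument in the spirit of Cartan and Serre. Section 5 applies that theorem to Poincar\'e series. Section 6 combines it with Skoda's division theorem to prove Theorem~\ref{main3}.

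\section{The Holomorphic Discrete Series and Orbits of a Lattice}

\subsection{Notation}

We follow the notation of \cite{Yang}, and refer to \cite{Kna,Sat} for the facts recalled here. The centre $Z$ of $G$ is finite. It acts trivially on $\D$ and by scalars on $H_\pi$. We may therefore assume $Z\subset\Gamma$, so that $\Lambda=\Gamma/Z$. Write $V=V_\pi$.

Let $G_\C$ be a connected complexification of $G$, and realize $\D$ as a bounded convex circled domain in $\mathfrak p^+$. The automorphy factor $J(g,z)\in K_\C$ is defined by
\begin{equation}\label{factor}
g\exp z\in\exp(gz)\,J(g,z)\,P^- ,
\end{equation}
and $J_\D=\chi(J)^{-1}$. For $z=g0$ and $v\in V$ put
\[
\|v\|_z=\|\pi(J(g,0))^{-1}v\|=\langle Q(z)v,v\rangle^{1/2},\qquad \beta(z)=|J_\D(g,0)| .
\]
Then $\beta(gz)=|J_\D(g,z)|\beta(z)$ for all $g$ and $z$, and $d\mu=\beta^{-2}dz$ is invariant. The space $H_\pi$ consists of the holomorphic $\phi:\D\to V$ with $\int\|\phi(z)\|_z^2d\mu<\infty$, and
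\[
(L_\pi(g)^{-1}\phi)(z)=\pi(J(g,z))^{-1}\phi(gz).
\]
We assume $H_\pi\ne0$. It then contains all polynomials. Let $E_z^*:H_\pi\to V$ be evaluation at $z$. The function $E_0v$ is the constant $c_\pi v$, where $c_\pi>0$.

For a form $f$ of weight $k$, the function $\|f\|_z=\beta(z)^k|f(z)|$ is $\Gamma$-invariant. We use the usual description of $S_k(\Gamma)$, $k\ge1$, as the space of holomorphic forms for which $\|f\|_z$ is bounded. For such $f$ the operator $T_f:H_\pi\to H_{\pi\otimes\chi^k}$, $\phi\mapsto f\phi$, is bounded.

Let $d$ be the invariant distance and $B_r(z)$ its balls. Put $\br z=1+d(0,z)$ and $\br g=\br{g0}$. The letter $c$ denotes positive constants which may change from one occurrence to the next. In the Cartan decomposition $g=ka_tk'$ given by strongly orthogonal roots with coroots $H_i$, one has
\begin{equation}\label{cosh}
J(a_t,0)=\exp\Bigl(-\sum_i(\log\cosh t_i)H_i\Bigr).
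\end{equation}
It follows that $\|Q(z)^{\pm1}\|$ and $\beta(z)^{-1}$ are at most $e^{c\br z}$. It also follows that
\[
b(r)=\sup\{\beta(z):d(0,z)\ge r\}
\]
is less than $1$ for $r>0$ and decays exponentially. Since volume grows at most exponentially,
\begin{equation}\label{count}
\#\{\gamma\in\Gamma:\br\gamma\le r\}\le e^{cr},\qquad
\mathfrak n(z):=\#\{\gamma\in\Lambda:d(z,\gamma z)\le2\}\le e^{c\br z}.
\end{equation}

\subsection{The sampling operators}

Sampling on an orbit is used for Fuchsian groups in \cite{Jon,DR}. We need to let the orbit vary holomorphically. Let $\ell^2$ be the Hilbert space of functions $\xi$ on $\Gamma$ with $\xi(x\zeta)=\pi(\zeta)^{-1}\xi(x)$ for $\zeta\in Z$ and $\sum_{x\in\Lambda}|\xi(x)|^2<\infty$. Put $(\rho_\gamma\xi)(x)=\xi(x\gamma)$, and let $\mathcal B$ be the $C^*$-algebra generated by the unitaries $\rho_\gamma$. Define
\[
R(z):H_\pi\to V\otimes\ell^2,\qquad (R(z)\phi)(x)=(L_\pi(x)^{-1}\phi)(z).
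\]
The mean value inequality at $0$, transported by $G$, gives $\|\phi(z)\|_z^2\le c\int_{B_1(z)}\|\phi(w)\|_w^2d\mu(w)$. Summing over an orbit yields
\begin{equation}\label{Rbound}
\|R(z)\|^2\le c\,\mathfrak n(z)\|Q(z)^{-1}\| .
\end{equation}
So $R$ is locally bounded and weakly holomorphic, and therefore holomorphic in norm.

A symbol $h:\D\to\End(V)$ is \emph{equivariant} if $h(\gamma z)=\pi(J(\gamma,z))h(z)\pi(J(\gamma,z))^{-1}$. The Toeplitz operator $T_h$ is the compression to $H_\pi$ of multiplication by $h$. Unfolding over a Dirichlet domain $\mathcal F$ gives
\begin{equation}\label{unfold}
T_h=\int_{\mathcal F}R(z)^*(Q(z)h(z)\otimes1)R(z)\,d\mu(z).
\end{equation}
The integral converges weakly. It converges in norm if $h$ is continuous and compactly supported modulo $\Gamma$. The function
\[
F(z)=R(z)^*(Q(z)\otimes1)R(z)
\]
is norm continuous and $\Gamma$-invariant, because $\langle F(z)\phi,\phi\rangle=\sum_{\gamma\in\Lambda}\|\phi(\gamma z)\|_{\gamma z}^2$. In the weak sense,
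\begin{equation}\label{Fint}
\int_{\mathcal F}F(z)\,d\mu=1,\qquad T_f^*T_f=\int_{\mathcal F}\|f\|_z^2F(z)\,d\mu\quad(f\in S_k(\Gamma)).
\end{equation}

\begin{lemma}\label{gram}
We have $R(z)R(w)^*=\sum_{\gamma\in\Lambda}E_z^*L_\pi(\gamma)E_w\otimes\rho_\gamma$, and the partial sums over $\br\gamma\le r$ converge in norm. In particular $R(z)R(w)^*\in\End(V)\otimes\mathcal B$.
\end{lemma}

\begin{proof}
The formula holds for matrix entries by definition. Put $\Phi(g)=\|E_0^*L_\pi(g)E_0\|$. This function is $K$-biinvariant, symmetric and square integrable. By \eqref{cosh} it is comparable on a Weyl chamber to a finite sum of exponentials. Its membership in $L^p(G)$ is thus expressed by finitely many strict linear inequalities, and so $\Phi\in L^p(G)$ for some $1\le p<2$.

Fix $z,w$. The mean value inequality, applied in each variable, gives a compact set $O\subset G$ such that
\[
\|E_z^*L_\pi(x^{-1}y)E_w\|\le c\int_{xO}\int_{yO}\Phi(g^{-1}g')\,dg'\,dg\qquad(x,y\in\Gamma).
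\]
For $\xi\in V\otimes\ell^2$, the function $\tilde\xi=\sum_{y\in\Gamma}\|\xi(y)\|1_{yO}$ satisfies $\|\tilde\xi\|_{L^2(G)}\le c\|\xi\|$. So the tail $\br\gamma>r$ of the series has norm at most a constant times the norm of convolution by $\Phi_r=\Phi\,1_{\{\br g>r-c\}}$ on $L^2(G)$. By the Kunze--Stein inequality \cite{Cow}, this norm is at most $c\|\Phi_r\|_p$, which tends to $0$.
\end{proof}

\section{Toeplitz Operators with Scalar Symbols}

We factor the function $F$ through a finite-dimensional representation of $G$. This turns Theorem~\ref{main1} into a question about an algebra of matrices normalized by $\Gamma$.

\subsection{A finite-dimensional representation}

For a large integer $N$, the lowest weight of $\pi\otimes\chi^N$ is antidominant for $\mathfrak g_\C$. Let $(\sigma,W)$ be the irreducible holomorphic representation of $G_\C$ with this lowest weight. Its $P^-$-fixed vectors form the $K$-module $\pi\otimes\chi^N$, whose space we identify with $V$. Increasing $N$, we arrange that
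\begin{equation}\label{big}
\text{every irreducible constituent of $W$ under a simple ideal of $\mathfrak g_\C$ has dimension $>\dim V$.}
\end{equation}
This is possible because every simple ideal has a noncompact root.

Extend the inner product of $V$ to an inner product on $W$ invariant under the compact real form. The Cartan involution is conjugation by a central element $t$ of $K$. Let $\Theta$ be the multiple of $\sigma(t)$ which is the identity on $V$. Then $\Theta$ is a self-adjoint unitary, and $\sigma(g)^*\Theta\sigma(g)=\Theta$ for $g\in G$.

The injection $\iota(z)=\sigma(\exp z)|_V:V\to W$ depends polynomially on $z$. By \eqref{factor},
\begin{equation}\label{iota}
\iota(gz)\pi(J(g,z))=J_\D(g,z)^N\sigma(g)\iota(z),\qquad \iota(z)^*\Theta\iota(z)=\beta(z)^{2N}Q(z).
\end{equation}
The second identity follows from the first one at the origin.

Put $\mathcal K=W\otimes\ell^2$, and write $\Theta$ also for $\Theta\otimes1$. For an operator $Y$ with values in $\mathcal K$ put $Y^\dagger=Y^*\Theta$. Let
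\[
U_\gamma=\sigma(\gamma)\otimes\rho_\gamma,\qquad C(z)=(\iota(z)\otimes1)R(z):H_\pi\to\mathcal K .
\]
Then $\|U_\gamma\|\le e^{c\br\gamma}$ and $\|C(z)\|\le e^{c\br z}$, and \eqref{iota} gives
\begin{equation}\label{Claw}
C(\gamma z)=J_\D(\gamma,z)^NU_\gamma C(z),\qquad C(z)^\dagger C(z)=\beta(z)^{2N}F(z).
\end{equation}

\subsection{Averaging and the proof of Main Theorem I}

The group $\Lambda$ is Zariski dense by Borel's theorem, so its reduced $C^*$-algebra is simple \cite{BCH}. By \cite[Theorem 4.5]{Haa}, for each finite set $\Sigma\subset\Lambda\setminus\{e\}$ and each $\eta>0$ there are $\gamma_1,\dots,\gamma_n$ such that
\begin{equation}\label{powers}
\Bigl\|\frac1n\sum_{i=1}^n\lambda(\gamma_is\gamma_i^{-1})\Bigr\|<\eta\qquad(s\in\Sigma).
\end{equation}
Here $\lambda$ may be either the left or the right regular representation of $\Lambda$; we take the right one.

\begin{lemma}\label{average}
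The closed linear span of the operators $C(z)C(z)^\dagger$ contains an element $x_0\otimes1$ with $1\le\operatorname{rank}x_0\le\dim V$.
\end{lemma}

\begin{proof}
Write $y=R(0)R(0)^*=\sum_sy_s\otimes\rho_s$, so that $y_e=c_\pi1$. Put $M_\gamma=\sigma(\gamma)\iota(0)/\|\sigma(\gamma)\iota(0)\|$. By \eqref{Claw} the span contains
\[
(M_\gamma\otimes\rho_\gamma)\,y\,(M_\gamma\otimes\rho_\gamma)^*\Theta\qquad(\gamma\in\Gamma).
\]
Let $\varepsilon>0$. By Lemma~\ref{gram} there is a finite $\Sigma\subset\Lambda\setminus\{e\}$ with $\|y-c_\pi-\sum_{s\in\Sigma}y_s\otimes\rho_s\|<\varepsilon$. Divide the unit sphere of $\Hom(V,W)$ into finitely many sets of diameter less than $\varepsilon$, say $p$ of them. Apply \eqref{powers} with $p\eta\sum_{s\in\Sigma}\|y_s\|<\varepsilon$. There is a set $I$ of at least $n/p$ indices for which all $M_{\gamma_i}$ lie in one part. Let $M$ be one of these matrices.

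The matrix entries of $\sum_{i\in I}\rho_{\gamma_is\gamma_i^{-1}}$ are bounded in modulus by those of $\sum_{i\le n}\lambda(\gamma_is\gamma_i^{-1})$. Hence
\[
\Bigl\|\frac1{|I|}\sum_{i\in I}(1\otimes\rho_{\gamma_i})y(1\otimes\rho_{\gamma_i})^*-c_\pi\Bigr\|<2\varepsilon .
\]
So $c_\pi MM^*\Theta\otimes1$ is within $2\varepsilon(1+\|y\|)$ of the span. Let $\varepsilon\to0$ along a sequence for which $M$ converges to some $M_0$, and take $x_0=M_0M_0^*\Theta$.
\end{proof}

\begin{proposition}\label{full}
The norm closed algebra $\mathcal C$ generated by the $U_\gamma$ and the $C(z)C(w)^\dagger$ is $\End(W)\otimes\mathcal B$. Moreover, there are points $z_1,\dots,z_p$ with $\sum_iC(z_i)H_\pi=\mathcal K$.
\end{proposition}

\begin{proof}
Lemma~\ref{gram} gives $\mathcal C\subset\End(W)\otimes\mathcal B$. The unital algebra $\mathcal C_0=\{x\in\End(W):x\otimes1\in\mathcal C\}$ is normalized by $\sigma(\Gamma)$, and hence by $\sigma(G)$ by Borel density. If $\mathfrak r$ is its radical, then $\mathfrak rW$ is a proper $G$-submodule, so $\mathfrak r=0$. The connected group $G$ fixes the central idempotents of $\mathcal C_0$, so $\mathcal C_0$ is simple. Therefore $W=W'\otimes W''$ with $\mathcal C_0=\End(W')\otimes1$. Derivations of $\End(W')$ are inner, so
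\[
d\sigma=\sigma'\otimes1+1\otimes\sigma''
\]
for representations $\sigma',\sigma''$ of $\mathfrak g_\C$, which must be irreducible.

Suppose $\sigma''$ is nonzero on a simple ideal. Let $(e_j)$ be a basis of this ideal which is orthonormal for the Killing form. Its Casimir element acts by scalars on $W$, $W'$ and $W''$. So $\sum_j\sigma'(e_j)\otimes\sigma''(e_j)$ is a scalar, and it vanishes because it has trace zero. The $\sigma''(e_j)$ are linearly independent, so $\sigma'$ vanishes on the ideal. Now \eqref{big} gives $\dim W''>\dim V$. But every nonzero element of $\mathcal C_0$ has rank at least $\dim W''$, contrary to Lemma~\ref{average}. Thus $\sigma''=0$, $\dim W''=1$ and $\mathcal C_0=\End(W)$. It follows that $1\otimes\rho_\gamma\in\mathcal C$, which proves the first assertion.

The closed span of the operators $C(z)C(w)^\dagger y$, $y\in\mathcal C$, is a two-sided ideal of $\mathcal C$, by \eqref{Claw}. It contains $x_0\otimes1$, and so it contains $1$ because $\End(W)$ is simple. Hence some finite sum $\sum_iC(z_i)C(w_i)^\dagger y_i$ is invertible. This proves the second assertion.
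\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By \eqref{unfold} and the continuity of $F$, the scalar symbols generate the same $C^*$-algebra $\mathcal N$ as the operators $F(z)$. A function holomorphic in $(z,\bar w)$ which vanishes for $z=w$ is zero. So \eqref{Claw} and the Hahn--Banach theorem give $C(w)^\dagger C(z)\in\mathcal N$ for all $z,w$. By \eqref{Claw} again, $C(w)^\dagger U_\gamma C(z)\in\mathcal N$.

If $y$ is a word in the generators of $\mathcal C$, then $C(w)^\dagger yC(z)$ is a product of operators of this last form. By Proposition~\ref{full} and the injectivity of $\iota(z)$, we obtain
\[
R(w)^*\bigl(\End(V)\otimes\mathcal B\bigr)R(z)\subset\mathcal N .
\]
Now \eqref{unfold} shows that $\mathcal N=\mathcal T_\pi$.

Let $x\in A_\pi$. The operator $R(w)xR(z)^*$ commutes with the left translations on $\ell^2$. By the commutation theorem it lies in $\End(V)\otimes\mathcal B''$. Hence $F(w)xF(z)$ is in the weak closure of $\mathcal N$. Integrating in $z$ and $w$ and using \eqref{Fint}, we see that $x$ is in this closure too.
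\end{proof}

\subsection{The linear span}

\begin{proposition}\label{span}
If $\dim V>1$, the space $\{T_h:h\in L^\infty(\Gamma\backslash\D)\}$ is not dense in $A_\pi$ for the weak operator topology.
\end{proposition}

\begin{proof}
By \eqref{iota}, the matrix $p_0=\beta^{2N}(Q_{22}e_{11}-Q_{11}e_{22})$ is a polynomial in $z,\bar z$. It vanishes nowhere on $\D$, and $\Tr(Qp_0)=0$. Let $q$ be a scalar polynomial in $z,\bar z$. Write $qp_0=\sum_i\phi_i\psi_i^*$ with holomorphic $V$-valued polynomials $\phi_i,\psi_i$. The functional $\omega_q(x)=\sum_i\langle x\phi_i,\psi_i\rangle$ is weakly continuous, and $\omega_q(T_h)=\int_\D hq\Tr(Qp_0)\,d\mu=0$ for scalar $h$.

Suppose every $\omega_q$ vanishes on $A_\pi$. Take $z$ with trivial stabilizer in $\Lambda$. Evaluation on the operators $R(z)^*(M\otimes1)R(z)$, $M\in\End(V)$, gives
\[
\sum_{\gamma\in\Lambda}q(\gamma z)\,\pi(J(\gamma,z))^{-1}p_0(\gamma z)\bigl(\pi(J(\gamma,z))^{-1}\bigr)^*=0 .
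\]
The series converges absolutely by the Cauchy--Schwarz inequality. We have thus a finite matrix-valued measure on $\overline\D$ which annihilates all polynomials in $z,\bar z$, so it is zero. But its atom at $z$ is $p_0(z)\ne0$.
\end{proof}

\section{A Finiteness Theorem for Equivariant Holomorphic Maps}

We show that commutation with all the $F(z)$ can be tested by finitely many conditions, and that these conditions may be perturbed. The statement is given in a general form, since it will be used in two different ways.

\subsection{Two lemmas on lattices}

Both lemmas are elementary for uniform lattices. Their purpose is to control the cusps.

\begin{lemma}\label{words}
There are a finite set $\Sigma\subset\Gamma$ and $c>0$ such that each $\gamma\in\Gamma$ can be written as $s_1\cdots s_n$ with $s_i\in\Sigma$, $n\le e^{c\br\gamma}$, and $\br{s_1\cdots s_i}\le c\br\gamma$ for all $i$.
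\end{lemma}

\begin{proof}
It suffices to bound the partial products. Indeed, we can then shorten the word until they are distinct and apply \eqref{count}. The bound on partial products passes to finite extensions and to direct products. By \cite[Theorem 5.22]{Rag} we may therefore assume that the lattice is irreducible.

If the lattice is uniform, its word length is $O(\br\gamma)$, which suffices. The same bound holds if the real rank is at least two \cite{LMR}.

In the remaining case there is an invariant family of horoballs, with disjoint closures and not containing $0$, whose complement lies within a bounded distance $r_0$ of $\Gamma0$ \cite{GR}. Take the geodesic segment from $0$ to $\gamma0$. Push each of its points inside a horoball to the bounding horosphere, along the geodesic coming from the centre of the horoball. Each point moves by its depth, which is at most $d(0,\gamma0)$. We get a continuous path in the complement, within distance $2d(0,\gamma0)$ of $0$. Choose points on it at successive distances at most $1$, and replace them by nearest points of $\Gamma0$. This gives the required word, with $\Sigma=\{s:d(0,s0)\le2r_0+1\}$.
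\end{proof}

The next lemma is a Phragm\'en--Lindel\"of principle.

\begin{lemma}\label{PL}
For each $c_1>0$ there is $c_2>0$ with the following property. Let $\psi$ be plurisubharmonic on $\D$. Suppose that $\psi(z)-c_1\br z$ is bounded above on $\D$, and is at most $0$ on $\Gamma B_1(0)$. Then $\psi(z)\le c_2\br z$ on $\D$.
\end{lemma}

\begin{proof}
Put
\[
v(z)=\sup_{\gamma\in\Gamma}\max\{0,\psi(\gamma z)-c_1\br{\gamma z}\}.
\]
This is a bounded invariant Borel function which vanishes on $B_1(0)$. Let $\mathcal M$ be the operator of averaging over unit balls with respect to $\mu$. Averaging over the rotations $z\mapsto e^{it}z$ and using homogeneity, we get $\psi\le\mathcal M\psi$. Since $\br z$ is $1$-Lipschitz, it follows that
\begin{equation}\label{sub}
v\le\mathcal Mv+c_1 .
\end{equation}

Give $\Gamma\backslash\D$ total mass one. The representation of $G$ on the orthogonal complement of the constants in $L^2(\Gamma\backslash G)$ has no almost invariant vectors \cite[Theorem 1]{BC}. The operator $\mathcal M$ is convolution by a symmetric probability density which is positive near the identity. So it has norm $\theta<1$ on functions of mean zero.

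Write $v=\bar v+v_0$, where $\bar v$ is the mean. Pairing \eqref{sub} with $v\ge0$ gives $(1-\theta)\|v_0\|_2^2\le c_1\bar v$. Since $v_0=-\bar v$ on $B_1(0)$, we also have $\bar v\le c\|v_0\|_2$. Thus $\bar v$ and $\|v_0\|_2$ are bounded independently of $\psi$.

For an invariant function $h$ we have $|\mathcal Mh(z)|\le c\,\mathfrak n(z)^{1/2}\|h\|_2$. Iterating \eqref{sub}, we obtain
\[
v(z)\le\bar v+c\,\mathfrak n(z)^{1/2}\theta^j\|v_0\|_2+(j+1)c_1\qquad(j\ge0).
\]
By \eqref{count} we can take $j=O(\br z)$ with $\mathfrak n(z)^{1/2}\theta^j\le1$. Then $v(z)=O(\br z)$, uniformly in $\psi$.
\end{proof}

\subsection{The a priori estimate}

\begin{definition}\label{system}
Let $\mathcal H,\mathcal K$ be Hilbert spaces, $\Theta$ a self-adjoint unitary on $\mathcal K$, $N\in\mathbb Z$ and $c_0>0$. Let $U$ be a representation of $\Gamma$ on $\mathcal K$ with $\|U_\gamma\|\le e^{c_0\br\gamma}$. Denote by $\mathcal Y$ the space of holomorphic maps $Y:\D\to B(\mathcal H,\mathcal K)$ such that
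\[
Y(\gamma z)=J_\D(\gamma,z)^NU_\gamma Y(z),\qquad \sup_ze^{-c_0\br z}\|Y(z)\|<\infty .
\]
A \emph{system} consists of these data and an element $C\in\mathcal Y$ such that $\sum_iC(z_i)\mathcal H=\mathcal K$ for some points $z_1,\dots,z_p$.
\end{definition}

By Proposition~\ref{full}, the objects of Section 3 form a system. For any system and any $Y\in\mathcal Y$, we keep the notation $Y^\dagger=Y^*\Theta$ and put
\[
\Psi_Y(z,w)=C(w)^\dagger Y(z)-Y(w)^\dagger C(z).
\]
For example, if $Y=CX$ with $X=X^*\in B(\mathcal H)$, then $\Psi_Y(z,w)=[C(w)^\dagger C(z),X]$.

\begin{proposition}\label{apriori}
For each system there are a compact set $\Omega\subset\D$ and $c_2>0$ with the following property. For $Y\in\mathcal Y$ put $\delta(Y)=\sup_{\Omega\times\Omega}\|\Psi_Y\|$. Then there is $X_Y\in B(\mathcal K)$ such that
\[
\|\Theta X_Y-X_Y^*\Theta\|\le c_2\delta(Y),\qquad \|Y(z)-X_YC(z)\|\le\delta(Y)e^{c_2\br z}\quad(z\in\D).
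\]
\end{proposition}

\begin{proof}
Take $\Sigma$ from Lemma~\ref{words}. Let $\Omega$ contain $B_1(0)$, the points $z_i$, and the points $sz_i$ for $s\in\Sigma$. Write $\delta=\delta(Y)$. All constants below are independent of $Y$.

Let $\mathbf C,\mathbf Y:\mathcal H^p\to\mathcal K$ be the rows $(C(z_i))_i$ and $(Y(z_i))_i$. Fix a bounded right inverse $\mathbf R$ of $\mathbf C$, and put
\[
X_Y=\Theta\mathbf R^*\mathbf Y^*\Theta,\qquad \Delta(z)=Y(z)-X_YC(z).
\]
The column $(\Psi_Y(z,z_i))_i$ equals $\mathbf C^*\Theta Y(z)-\mathbf Y^*\Theta C(z)$. Multiplying it on the left by $\Theta\mathbf R^*$ gives $\Delta(z)$. So $\Delta=O(\delta)$ on $\Omega$. Next,
\begin{equation}\label{Psi}
\Psi_Y(z,w)=C(w)^*(\Theta X_Y-X_Y^*\Theta)C(z)+C(w)^\dagger\Delta(z)-\Delta(w)^\dagger C(z).
\end{equation}
Take $z,w$ among the $z_i$, and cancel $\mathbf C$ and $\mathbf C^*$ by means of $\mathbf R$. This gives the first estimate.

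The transformation law gives
\begin{equation}\label{Delta}
\Delta(\gamma z)=J_\D(\gamma,z)^N\bigl(U_\gamma\Delta(z)+[U_\gamma,X_Y]C(z)\bigr).
\end{equation}
With $\gamma=s\in\Sigma$ and $z=z_i$, it shows that $[U_s,X_Y]\mathbf C=O(\delta)$. Hence $[U_s,X_Y]=O(\delta)$. For a word $\gamma=s_1\cdots s_n$ as in Lemma~\ref{words},
\[
[U_\gamma,X_Y]=\sum_{i=1}^nU_{s_1\cdots s_{i-1}}[U_{s_i},X_Y]\,U_{(s_1\cdots s_i)^{-1}\gamma},
\]
and so $\|[U_\gamma,X_Y]\|\le\delta e^{c\br\gamma}$. Insert this in \eqref{Delta} with $z\in B_1(0)$. We get
\[
\|\Delta(z)\|\le\delta e^{c_1\br z}\qquad(z\in\Gamma B_1(0))
\]
for some $c_1\ge c_0$. Since $\Delta$ is holomorphic, $\log\|\Delta\|$ is plurisubharmonic, unless $\Delta=0$. For each $\delta'>\delta$, Lemma~\ref{PL} applies to $\log(\|\Delta\|/\delta')$. Letting $\delta'$ decrease to $\delta$ gives the second estimate.
\end{proof}

\begin{theorem}\label{finite}
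For each system there are points $a_1,\dots,a_n$ with trivial stabilizers in $\Lambda$, and constants $c_3,\varepsilon>0$, with the following property. Let $\nu_1,\dots,\nu_n$ be probability measures on $\D$ such that
\begin{equation}\label{conc}
\int d(z,a_i)\,e^{c_3\br z}\,d\nu_i(z)\le\varepsilon .
\end{equation}
Suppose $Y\in\mathcal Y$ satisfies $\int\beta(z)^{-2N}\Psi_Y(z,z)\,d\nu_i(z)=0$ for all $i$. Then $Y=X_YC$, the operator $\Theta X_Y$ is self-adjoint, and $\Psi_Y=0$.
\end{theorem}

\begin{proof}
Proposition~\ref{apriori} and \eqref{Psi} give
\begin{equation}\label{global}
\|\Psi_Y(z,w)\|\le\delta(Y)\,e^{c(\br z+\br w)}\qquad(z,w\in\D,\ Y\in\mathcal Y).
\end{equation}
Write $\Psi_Y^0(z)=\beta(z)^{-2N}\Psi_Y(z,z)$. Choose a dense sequence $(a_i)$ of points with trivial stabilizers. We claim that for some $n$,
\begin{equation}\label{sample}
\delta(Y)\le n\max_{i\le n}\|\Psi^0_Y(a_i)\|\qquad(Y\in\mathcal Y).
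\end{equation}
Otherwise there are $Y_n$ with $\delta(Y_n)=1$ and $\|\Psi^0_{Y_n}(a_i)\|<1/n$ for $i\le n$. Choose unit vectors $\xi_n,\eta_n$ such that $\langle\Psi_{Y_n}(z,w)\xi_n,\eta_n\rangle$ has modulus at least $1/2$ somewhere on $\Omega\times\Omega$. These functions are holomorphic in $(z,\bar w)$, and locally uniformly bounded by \eqref{global}. By Montel's theorem a subsequence converges locally uniformly, and the limit is nonzero. But the limit vanishes at every $(a_i,a_i)$, hence on the diagonal, hence everywhere. This proves \eqref{sample}.

By \eqref{global} and the Cauchy estimates near $a_1,\dots,a_n$, there is $c_3$ such that
\[
\|\Psi_Y^0(z)-\Psi_Y^0(a_i)\|\le\delta(Y)\,d(z,a_i)\,e^{c_3\br z}\qquad(z\in\D,\ i\le n).
\]
Take $\varepsilon=1/(2n)$. Integration against $\nu_i$ gives $\|\Psi^0_Y(a_i)\|\le\varepsilon\delta(Y)$. By \eqref{sample} we have $\delta(Y)\le\delta(Y)/2$, so $\delta(Y)=0$. The conclusions follow from Proposition~\ref{apriori} and \eqref{global}.
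\end{proof}

\section{Generators from Poincar\'e Series}

We apply Theorem~\ref{finite} to the mass distributions of the series \eqref{poincare}. The fact that such series peak at their base point is classical; we need a version which is stable under products.

\subsection{Concentration of mass}

Let $a=g0$. The term of \eqref{poincare} indexed by $\gamma$ has pointwise norm $\beta(g^{-1}\gamma z)^k\le b(d(z,\gamma^{-1}a))^k$. The orbit of $a$ is uniformly separated and $b$ decays exponentially. So there are $k_1$ and $M$ with
\begin{equation}\label{majorant}
\sum_{\gamma\in\Lambda}b(d(\gamma z,a))^{k_1}\le M\qquad(z\in\D).
\end{equation}
Hence $P_{k,a}\in S_k(\Gamma)$ for $k\ge k_1$.

Suppose that $a$ has trivial stabilizer in $\Lambda$, and let $\mathcal F_a$ be the Dirichlet domain centred at $a$. For a nonzero cusp form $f$, let $\nu_{f,a}$ be the probability measure on $\mathcal F_a$ proportional to $\|f\|_z^2\,d\mu$.

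\begin{lemma}\label{peak}
Given such a point $a$ and $c_3,\varepsilon>0$, there is $k_2$ with the following property. Every nonempty product $f$ of series $P_{j,a}$ with $j\ge k_2$ is nonzero and satisfies
\[
\int d(z,a)e^{c_3\br z}d\nu_{f,a}(z)\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Choose $r>0$ so small that $2r<d(a,\gamma a)$ for all $\gamma\in\Lambda\setminus\{e\}$, and that the integrand is at most $\varepsilon/2$ on $B_r(a)$. Choose $0<r'<r$ with $\beta\ge b(r)^{1/10}$ on $B_{r'}(0)$. By \eqref{majorant},
\[
\|P_{k,a}\|_z\ge b(r)^{k/10}-Mb(r)^{k-k_1}\ \text{ on }B_{r'}(a),\qquad
\|P_{k,a}\|_z\le Mb(d(z,a))^{k-k_1}\ \text{ on }\mathcal F_a .
\]
So for large $k$ the form $f=P_{k,a}$ satisfies
\[
\|f\|_z\ge b(r)^{k/8}\ \text{ on }B_{r'}(a),\qquad \|f\|_z\le b(d(z,a))^{k/2}\ \text{ on }\mathcal F_a\setminus B_r(a).
\]
These two inequalities pass to products, with $k$ the total weight. The function $d(z,a)e^{c_3\br z}b(d(z,a))^{k/2}$ is bounded, uniformly for large $k$. Hence the part of the integral outside $B_r(a)$ is at most
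\[
\frac{c\,\mu(\mathcal F_a)\,b(r)^{k/2}}{\mu(B_{r'}(a))\,b(r)^{k/4}},
\]
which tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{The proof of Main Theorem II}

\begin{proof}[Proof of Theorem~\ref{main2}]
Regard $C(z)$, $U_\gamma$, $\Theta$ and the elements of $\mathcal T_\pi$ as operators on $H_\pi\oplus\C\oplus\mathcal K$, extended by zero. Let $\Pi$ be the universal representation of the $C^*$-algebra $B(H_\pi\oplus\C\oplus\mathcal K)$, and let $e$ be the projection onto $H_\pi\oplus\C$. Denote by $\mathcal H'$ and $\mathcal K'$ the ranges of $\Pi(e)$ and $\Pi(1-e)$. Then $\Pi(C(z))$, $\Pi(U_\gamma)$ and $\Pi(\Theta)$ define a system on $\mathcal H',\mathcal K'$. Indeed, $\Pi$ preserves norms, norm holomorphy and right inverses.

Take $a_1,\dots,a_n,c_3,\varepsilon$ from Theorem~\ref{finite} for this system. We may enlarge $c_3$ so that $\|F(z)\|\le e^{c_3\br z}$. By Lemma~\ref{peak} there is $k_0$ such that, for $k\ge k_0$ and $f_i=P_{k,a_i}$, the measures $\nu_i=\nu_{f_i,a_i}$ satisfy \eqref{conc}. By \eqref{Fint}, the operator $T_{f_i}^*T_{f_i}$ is a positive multiple of the norm convergent integral $\int F\,d\nu_i$. So the $C^*$-algebra $\mathcal N_k$ generated by these $n$ operators lies in $\mathcal T_\pi$.

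Let $X=X^*\in B(\mathcal H')$ commute with $\Pi(\mathcal N_k)$, and put $Y(z)=\Pi(C(z))X$. Then
\[
\beta(z)^{-2N}\Psi_Y(z,z)=[\Pi(F(z)),X],
\]
and its integral against each $\nu_i$ is zero. By Theorem~\ref{finite}, $X$ commutes with every $\Pi(F(z))$. By Theorem~\ref{main1} it commutes with $\Pi(\mathcal T_\pi)$.

The bicommutant theorem now puts $\Pi(\mathcal T_\pi)$ in the weak closure of $\Pi(\mathcal N_k+\C e)$. In the universal representation every bounded functional is a linear combination of vector states. So the Hahn--Banach theorem gives $\mathcal T_\pi\subset\mathcal N_k+\C e$. Both $\mathcal T_\pi$ and $\mathcal N_k$ annihilate the summand $\C$, whence $\mathcal T_\pi=\mathcal N_k$. The assertion about $A_\pi$ follows from Theorem~\ref{main1}.
\end{proof}

\section{One Weight for Infinitely Many Representations}

In this section $G$ is simple and $\pi$ is fixed. We write $H_m$, $C_m$, $F_m$ for the objects attached to $\pi\otimes\chi^m$. They can be formed with the same $W$, $\ell^2$, $U$ and $\Theta$, the integer $N$ being replaced by $N-m$. From the definitions and \eqref{Rbound},
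\begin{equation}\label{shift}
C_{m+k}(z)T_f=f(z)C_m(z)\quad(f\in S_k(\Gamma)),\qquad \|C_m(z)\|\le c(m)\,\beta(z)^{-m}e^{c\br z},
\end{equation}
where the constant in the exponent does not depend on $m$. The idea is to divide by automorphic forms, so as to bring every $m$ back to one of finitely many systems.

\subsection{Multipliers and division}

Call a holomorphic form $s$ of weight $l$ a \emph{multiplier} if $sS_k(\Gamma)\subset S_{k+l}(\Gamma)$ for all $k\ge1$. Multipliers form a graded ring which contains the cusp forms. Put $n_0=\dim_\C\D$.

\begin{lemma}\label{mult}
There are nonzero multipliers $s_1,\dots,s_p$ of a common weight $l$ such that $\inf_z\sum_i\|s_i\|_z^2>0$.
\end{lemma}

\begin{proof}
Weights can be made equal by taking powers. For any $a\in\D$ we have $P_{k,a}(a)\ne0$ when $k$ is large and divisible by the order of the stabilizer of $a$. Indeed, the terms from the stabilizer are then equal and have norm one, while the sum of the others tends to zero in norm by \eqref{majorant}. This gives a lower bound on any compact subset of $\Gamma\backslash\D$, and settles the uniform case.

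Suppose $G$ has real rank one. There are finitely many cusps \cite{GR}. At each of them, realize $\D$ as the Siegel domain $\{y=\operatorname{Im}w-|v|^2>0\}$. The norm of a form $f$ of weight $k$ is then a constant times $y^{k(n_0+1)/2}|f(w,v)|$. A cusp form is periodic in $w$ and tends to $0$ as $y\to\infty$, so it decays exponentially in $y$ by the Schwarz lemma. For large and suitably divisible $l$, the holomorphic Eisenstein series of weight $l$ attached to the cusp tends to $1$ there, and is bounded in the coordinates of the other cusps. These series are therefore multipliers, and they give the lower bound outside a compact set.

In higher rank the lattice is arithmetic \cite{Mar}. Let $\Lambda_0$ be a neat normal arithmetic subgroup of finite index in $\Lambda$. Choose a smooth toroidal compactification of $\Lambda_0\backslash\D$, with boundary locally given by $t_1\cdots t_j=0$ \cite{AMRT}. By \cite[Theorem 3.1 and Proposition 3.4]{Mum}, its logarithmic canonical bundle is the pullback of an ample bundle on the Baily--Borel compactification, and the norm of a local generator $\omega$ grows at most like a power of $\sum_i|\log|t_i||$. The Schwarz lemma for volume forms gives $\|\omega\|\ge c\prod_i|\log|t_i||$ near the boundary.

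A cusp form of weight $k$ is therefore locally $\omega^k$ times a holomorphic function divisible by $t_1\cdots t_j$. So generating sections $s'_1,\dots,s'_r$ of a power of this bundle are multipliers for $\Lambda_0$ with the required lower bound. For $\Lambda$, take the nonzero coefficients of the polynomial
\[
\prod_{\gamma\in\Lambda_0\backslash\Lambda}\ \sum_ix_i\,(s_i'|\gamma)
\]
in the variables $x_i$, where $s'_i|\gamma$ is the translate of $s_i'$. They are multipliers for $\Lambda$. The lower bound persists because the norm of a product of a fixed number of linear forms is at least a constant times the product of their norms.
\end{proof}

Replacing the $s_i$ by powers, we may assume by Lemma~\ref{peak} that $S_j(\Gamma)\ne0$ for all $j\ge l$. Fix $0\ne u\in S_l(\Gamma)$. We write $s^\alpha$ for monomials in $s_1,\dots,s_p$.

We use the following case of Skoda's theorem \cite{Sko}, \cite[Chapter VIII, \S9]{Dem}. Let $\mathcal E\to\mathcal Q$ be a surjection of holomorphic vector bundles on a pseudoconvex domain in $\C^{n_0}$. Suppose that $\mathcal E$ is Nakano semipositive, and give $\mathcal Q$ the quotient metric. Let $\varphi$ be a smooth function such that $i\partial\bar\partial\varphi$ dominates $n_0+1$ times the curvature form of $\det\mathcal Q$. Then every holomorphic section of $\mathcal Q$ which is square integrable for $e^{-\varphi}dz$ lifts to a holomorphic section of $\mathcal E$ with the same property.

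\begin{lemma}\label{division}
There is an integer $m_*\ge0$ with the following property. If $q\ge0$ and $m-ql\ge m_*$, then each $\phi\in H_m$ can be written as $\sum_{|\alpha|=q}s^\alpha\eta_\alpha$, where $\eta_\alpha$ is holomorphic and $u\eta_\alpha\in H_{m-ql+l}$.
\end{lemma}

\begin{proof}
The form $-i\partial\bar\partial\log\beta$ is invariant and positive. By homogeneity, the bundle $\mathcal V=\D\times V$ with the norm $\beta(z)^{m_0}\|\cdot\|_z$ is therefore Nakano positive for some $m_0$. Put $\varsigma(z)=\sum_i|s_i(z)|^2$. Consider the surjection $(v_i)\mapsto\sum_is_iv_i$ from $\mathcal V^p$ onto $\mathcal Q=\D\times V$. The squared quotient norm is that of $\mathcal V$ divided by $\varsigma$. So the curvature of $\det\mathcal Q$ is an invariant form plus $(\dim V)\,i\partial\bar\partial\log\varsigma$.

Put $t_0=(n_0+1)\dim V$, and take $e^{-\varphi}=\beta^{2(m'-m_0-1)}\varsigma^{-t}$. There is an integer $m_1\ge0$ such that Skoda's theorem applies whenever $m'\ge m_1$ and $t\ge t_0$. It says that a holomorphic $\phi$ with $\int\|\phi(z)\|_z^2\beta^{2m'}\varsigma^{-t-1}d\mu<\infty$ is a sum $\sum_is_i\phi_i$ with
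\[
\int\|\phi_i(z)\|_z^2\,\beta^{2m'}\varsigma^{-t}d\mu<\infty .
\]

Let $m_*=m_1+lt_0$ and $m'=m-l(t_0+q)$. The function $\beta^{2l}\varsigma$ is bounded below. So for $\phi\in H_m$ we can start with the exponent $t_0+q$ and divide $q$ times. We obtain $\phi=\sum s^\alpha\eta_\alpha$ with
\[
\int\|\eta_\alpha(z)\|_z^2\,\beta^{2(m-ql)}(\beta^{2l}\varsigma)^{-t_0}d\mu<\infty .
\]
Finally, $\|u\|_z^2(\beta^{2l}\varsigma)^{t_0}$ is bounded because the $s_i$ are multipliers. Hence $u\eta_\alpha\in H_{m-ql+l}$.
\end{proof}

\subsection{The proof of Main Theorem III}

\begin{proof}[Proof of Theorem~\ref{main3}]
For each integer $j$ with $m_*+l\le j<m_*+2l$, consider the system with $\mathcal H=H_j$, the map $uC_j$, and the integer $N-j-l$. The surjectivity condition holds by Proposition~\ref{full}: it is an open condition, so the points $z_i$ can be moved off the zeros of $u$. Choose $c_0$ so large that, in addition, $\beta(z)^{-j-l}e^{c\br z}\le e^{c_0\br z}$, with $c$ as in \eqref{shift}.

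Apply Theorem~\ref{finite} to these finitely many systems, and Lemma~\ref{peak} to the resulting points and constants. Choose $q_0\ge1$ such that $q_0l$ exceeds all the thresholds $k_2$. All but finitely many $m\ge0$ have the form
\[
m=j+(q+1)l,\qquad q\ge q_0,
\]
with $j$ as above. Theorem~\ref{main2} covers the exceptions. So fix such an $m$ and any $k\ge(2q_0+1)l$. Let $X=X^*\in B(H_m)$ commute with all $T_g^*T_f$, $f,g\in S_k(\Gamma)$. By Theorem~\ref{main1} it suffices to prove that $X$ commutes with every $F_m(z)$.

\emph{Step 1: $X$ preserves linear relations.} Let $g_i$ be finitely many multipliers of a common weight $k'\le2q_0l$, and let $\phi_i\in H_m$ satisfy $\sum_ig_i\phi_i=0$. Choose $0\ne h\in S_{k-k'}(\Gamma)$ and put $f_i=hg_i\in S_k(\Gamma)$. The vector $(\phi_i)$ lies in the kernel of the matrix $[T_{f_i}^*T_{f_{i'}}]$. Hence so does $(X\phi_i)$, which means that $\sum_ig_iX\phi_i=0$. Since the $g_i$ are automorphic, we conclude that
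\begin{equation}\label{syzygy}
\sum_ig_i(z)C_m(z)\phi_i=0,\qquad\sum_ig_i(z)C_m(z)X\phi_i=0 .
\end{equation}

\emph{Step 2: descent to $H_j$.} Let $f$ be a product, of total weight $ql$, of nonzero multipliers whose weights belong to $\{l,2l,\dots,2q_0l\}$. Consider the meromorphic map
\[
Y(z)=f(z)^{-1}C_m(z)XT_{fu}:H_j\to\mathcal K .
\]
It does not change when a factor $g$ of $f=gf'$ is replaced by a nonzero multiplier $g'$ of the same weight. To see this, apply \eqref{syzygy} to the relation $g'\cdot(gf'u\eta)-g\cdot(g'f'u\eta)=0$, where $\eta\in H_j$. Each factor can be replaced by a power of $s_1$, so $Y$ is independent of $f$.

Taking $f=s_i^q$ for $i=1,\dots,p$, we see that $Y$ is holomorphic on $\D$. By Lemma~\ref{mult} and \eqref{shift}, $\|Y(z)\|$ is at most a constant times $\beta(z)^{-j-l}e^{c\br z}$. The transformation law of $Y$ has the exponent $N-m+ql=N-j-l$. So $Y$ belongs to the space $\mathcal Y$ of the system indexed by $j$.

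\emph{Step 3: application of Theorem~\ref{finite}.} Let $a$ be one of the points chosen for this system. Write $q=q_1+\dots+q_r$ with $q_0\le q_i<2q_0$, and take $f=\prod_iP_{q_il,a}$. Then $C_mXT_{fu}=fY$ and $C_mT_{fu}=fuC_j$. Since $\int_{\mathcal F_a}F_m\,d\mu=1$ and $X=X^*$,
\[
0=\int_{\mathcal F_a}T_{fu}^*[F_m(z),X]T_{fu}\,d\mu
=\int_{\mathcal F_a}\|f\|_z^2\,\beta(z)^{-2(N-j-l)}\Psi_Y(z,z)\,d\mu .
\]
The measure $\nu_{f,a}$ satisfies \eqref{conc} by Lemma~\ref{peak}. Theorem~\ref{finite} now gives $Y=X_YuC_j$ with $\Theta X_Y$ self-adjoint. Therefore
\begin{equation}\label{inter}
C_m(z)X\phi=X_YC_m(z)\phi\qquad(z\in\D)
\end{equation}
for all $\phi\in s^\alpha uH_j$ with $|\alpha|=q$.

\emph{Step 4: extension to $H_m$.} Let $\phi\in H_m$. Since $m-(q+2)l=j-l\ge m_*$, Lemma~\ref{division} gives $\phi=\sum_{|\alpha|=q+2}s^\alpha\eta_\alpha$ with $u\eta_\alpha\in H_j$. Write $\alpha=\alpha'+\alpha''$ with $|\alpha'|=2$. Then
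\[
u^2\phi=\sum_\alpha s^{\alpha'}\cdot\bigl(s^{\alpha''}u\cdot u\eta_\alpha\bigr).
\]
This is a relation in $H_m$ whose coefficients are multipliers of weight $2l$. The vectors in parentheses satisfy \eqref{inter}. By \eqref{syzygy}, so does $\phi$ wherever $u(z)\ne0$, and then everywhere by continuity.

Thus $C_m(z)^\dagger C_m(z)X=C_m(z)^*\Theta X_YC_m(z)$ is self-adjoint. Hence $X$ commutes with $F_m(z)$, as required.

For the last assertion, note that the characters of $K$ form an infinite cyclic group. By Harish-Chandra's criterion, those with a nonzero holomorphic discrete series form a half-line in this group. They are therefore covered by finitely many families $\{\pi\otimes\chi^m:m\ge0\}$.
\end{proof}

\end{document}
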